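\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\si{\sigma}
\def\de{\delta}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cI{{\cal I}}
\def\cQ{{\cal Q}}
\def\GB{{{\rm E}_4}}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Conformal Anomaly from a Weyl Invariant Off-Shell Extension of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal anomaly of the gravitino and the graviton, when read off from the one-loop divergence, depends on how the theory is continued off shell. Meissner and Nicolai proposed to select the continuation by Wess-Zumino consistency. We show that this condition still allows any value of the graviton coefficient $c$ between $63$ and $1023$, and we replace it by a stronger one, exact Weyl invariance. This is realized by the chiral action for a massless field of any helicity, on all backgrounds with vanishing self-dual Weyl tensor and with no condition on the Ricci tensor. We compute the Weyl variation of its effective action exactly and prove that both anomaly coefficients are gauge independent. On shell, the spin-$\frac32$ and spin-2 determinants are those of supergravity up to finitely many modes. We find $c_{3/2}=-\frac{411}{2}$ and $c_2=783$. The whole anomaly, including the Gauss-Bonnet term, then cancels for $N\geqslant5$ without dualizing any scalar field.
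\end{abstract}

\maketitle

\noindent{\bf 1. Introduction.}
The conformal anomalies of free fields in curved space \cite{DDI,Duff,CD,FT,DS,T} are well understood when the classical action is Weyl invariant. The gravitino and the graviton of Poincar\'e supergravity are not of this type. Their anomaly is usually identified with the one-loop divergence, which in the normalization of \cite{MN2} reads
\beq\label{A}
\cA=\frac1\omega\Big(a\,\GB+c\,C^2+60\beta_3R^2+e\,\Box R\Big).
\eeq
Here $\omega\equiv180\cdot16\pi^2$, $\GB$ is the Gauss-Bonnet density and $C^2$ is the square of the Weyl tensor. Only $a+c$ is fixed by the mass shell $R_{\mu\nu}=0$. The rest depends on the off-shell extension.

A local Weyl variation must obey the Wess-Zumino condition, which requires $\beta_3=0$. Meissner and Nicolai \cite{MN2} proposed to choose the extension by this criterion. Of the two calculations they compared \cite{FT,T}, it selects the one for which the total $c$ vanishes in $N\geqslant5$ supergravity \cite{MN1}. This leaves two questions. Does $\beta_3=0$ determine $c$? And is there a Weyl invariant theory whose anomaly has these values of $c$?

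In this Letter we answer the first question in the negative and the second in the affirmative. We use the chiral description of a pair of massless states of helicities $\pm h$ \cite{Hitchin,KST}. It is gauge invariant and Weyl invariant on every {\em half-flat} background, by which we mean one whose self-dual Weyl tensor $W^+$ vanishes. Our main result is the following.

{\em For each $h=\frac12,1,\frac32,\dots$ and each closed half-flat Riemannian spin four-manifold, the one-loop effective action $\Ga_h$ of the chiral theory, defined in (\ref{Gamma}) below, varies under $\de g_{\mu\nu}=2\si g_{\mu\nu}$ exactly as}
\beq\label{main}
\de\Ga_h=-\int d^4x\sqrt g\,\si\,\cA_h .
\eeq
{\em For all values of the covariant gauge parameters, $\cA_h$ has the form (\ref{A}) with $\beta_3=0$ and}
\bea\label{ac}
c_h&=&3\,(-1)^{2h}\big(1-15h^2+20h^4\big),\nn\\
a_h&=&-(-1)^{2h}\big(1-30h^2+60h^4\big).
\eea
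No field equation is assumed. The Ricci tensor, which carries the entire ambiguity of (\ref{A}), is left free. Half-flat metrics suffice to separate $a$, $c$ and $\beta_3$, as the examples K3, $S^4$ and $S^1\times S^3$ show.

Several ingredients have appeared before. The divergence of the $h=2$ theory on half-flat {\em Einstein} spaces was computed in \cite{GKS}. The determinants in $\Ga_h$ form an analytic torsion, whose conformal behaviour was studied for $h=1$ in \cite{LY}; for Einstein metrics see \cite{KW}. Our variational argument follows Ray, Singer and Schwarz \cite{RS}. The polynomials (\ref{ac}) are also known in other roles. For $h\leqslant2$ the first is proportional to the $\Lambda^2$ term of the on-shell divergence of gauged supergravity \cite{CDGR}, and the second occurs in AdS$_5$ computations for doubletons \cite{doubleton}. Bittleston and Costello \cite{BC} obtained $a+c$ for spins $s\leqslant1$ from an index theorem on twistor space, and suggested half-flat metrics with non-zero Ricci tensor as a means of separating $a$ from $c$. Other approaches to non-conformal theories use a non-local extension \cite{FV} or a modified definition of the anomaly \cite{FFFL}. What is new here is that (\ref{ac}) is derived for $h>1$ as the gauge independent, off-shell Weyl anomaly of a local action, so that consistency follows and need not be imposed.

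\vspace{0.2cm}
\noindent{\bf 2. Heat coefficients.}
We first derive one formula that covers all the operators we need. In this section the metric is arbitrary. Let $S_\pm$ be the chiral spinor bundles and $S^{p,q}={\rm Sym}^pS_+\otimes{\rm Sym}^qS_-$, of rank $d=(p+1)(q+1)$. The two sets of $SU(2)$ generators $J^\pm_i$ have spins $j_+=p/2$ and $j_-=q/2$. We put
\beq
K_\pm=j_\pm(j_\pm+1),\qquad K=K_++K_- .
\eeq
On two-forms, the Riemann tensor has diagonal $3\times3$ blocks $W^\pm+R/12$ and an off-diagonal block $\Phi$, the traceless Ricci tensor. With $|\cdot|^2$ the sum of the squared matrix elements,
\bea\label{inv}
C^2&=&4|W^+|^2+4|W^-|^2,\nn\\
P&\equiv&4|W^+|^2-4|W^-|^2,\nn\\
\GB&=&C^2-8|\Phi|^2+\tfrac16R^2 ,
\eea
where $P$ is the Pontryagin density.

Consider $-\nabla^2+U$ on $S^{p,q}$, with constants $\kappa$, $z$ and
\beq\label{U}
U=2\sum_\pm W^\pm_{ij}J_i^\pm J_j^\pm+4\kappa\,\Phi_{ij}J_i^+J_j^-+\frac{1+z}{6}R .
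\eeq
The trace $b$ of the $t^0$ term of its diagonal heat kernel is \cite{Vass}
\bea
\omega b&=&\tr\Big[C^2+4|\Phi|^2-\tfrac1{12}R^2+90\big(U-\tfrac16R\big)^2\nn\\
&&\quad+\,15\,\Omega_{\mu\nu}\Omega^{\mu\nu}+6\,\Box R-30\,\Box U\Big].
\eea
The first three terms equal $R_{\mu\nu\rho\si}^2-R_{\mu\nu}^2$, and $\Omega_{\mu\nu}$ is the curvature of the bundle. Products of different irreducible parts of the curvature have zero trace. The remaining traces follow from
\bea
\tr J_i^\pm J_j^\pm&=&\tfrac d3K_\pm\de_{ij},\nn\\
\tr\big(W^\pm_{ij}J_i^\pm J_j^\pm\big)^2&=&\tfrac d{30}K_\pm(4K_\pm-3)|W^\pm|^2,\\
\tr\Omega_{\mu\nu}\Omega^{\mu\nu}&=&-\tfrac{4d}3\sum_\pm K_\pm\big(|W^\pm|^2+|\Phi|^2+\tfrac{R^2}{48}\big).\nn
\eea
The second line is fixed by invariance and its value at $W^\pm={\rm diag}(-1,-1,2)$. Hence
\bea\label{b}
\frac{\omega b}{d}&=&\sum_\pm\big(4-56K_\pm+48K_\pm^2\big)|W^\pm|^2\nn\\
&&+\,\big(4-20K+160\,\kappa^2K_+K_-\big)|\Phi|^2\nn\\
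&&+\,\Big(\frac52z^2-\frac{1+5K}{12}\Big)R^2+(1-5z)\Box R.\qquad
\eea

For $\kappa=1$ and $z=K-1$, (\ref{U}) is the curvature term $\cQ$ of the Lichnerowicz Laplacian. It equals $R_{\mu\nu}$ on vectors and $R/8$ on spinors. We shall mostly need
\beq\label{Dh}
\De^{(h)}=-\nabla^2+\cQ+\frac{1-h^2}{6}R ,
\eeq
which has $\kappa=1$ and $z=K-h^2$.

\vspace{0.2cm}
\noindent{\bf 3. Consistency is not enough.}
Off-shell divergences are known to depend on the gauge and on the parametrization of the metric \cite{KTT}. Let us see how much of this freedom survives $\beta_3=0$. Expand the Einstein action with the full metric written as
\bea
&&g_{\mu\nu}+\gamma_{\mu\nu}+\lambda_1\hat\gamma_{\mu\rho}\hat\gamma^\rho{}_\nu+\lambda_2\gamma\,\hat\gamma_{\mu\nu}\nn\\
&&\qquad+\,g_{\mu\nu}\big(\lambda_3\hat\gamma_{\rho\si}\hat\gamma^{\rho\si}+\lambda_4\gamma^2\big),
\eea
where $\hat\gamma_{\mu\nu}$ and $\gamma$ are the traceless part and the trace of $\gamma_{\mu\nu}$. We use the minimal de Donder gauge.

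The $\lambda$ terms enter the quadratic action contracted with the Einstein tensor. They therefore shift independently all four couplings of two fluctuations to the Ricci tensor. We can thus decouple $\hat\gamma$ from $\gamma$, and obtain (\ref{U}) on $S^{2,2}$ with any $\kappa$ and any $z=z_2$, and on $S^{0,0}$ with any $z=z_0$. The ghost operator on $S^{1,1}$ remains $-\nabla^2-R_{\mu\nu}$, with $\kappa=-1$ and $z=-\frac52$, and counts with weight $-2$.

By (\ref{b}), the total $\omega b$ is, up to $\Box R$,
\bea
&&212\,C^2+(5760\kappa^2-1192)|\Phi|^2\nn\\
&&\qquad+\,\big[\tfrac52(9z_2^2+z_0^2)-\tfrac{811}{6}\big]R^2 .
\eea
Using (\ref{inv}) we read off
\bea\label{family}
c&=&63+720\kappa^2,\qquad a=149-720\kappa^2,\nn\\
\beta_3&=&\tfrac1{24}\big(48\kappa^2+9z_2^2+z_0^2-64\big).
\eea
Both results compared in \cite{MN2} belong to this family. The linear parametrization has $(\kappa,z_2,z_0)=(0,3,-1)$ and gives $(c,a,\beta_3)=(63,149,\frac34)$. The point $(1,0,-4)$ gives $(783,-571,0)$.

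However, $\beta_3=0$ defines a whole ellipsoid, on which $c$ takes every value in $[63,1023]$. The point $(0,0,8)$ even makes the rejected pair $(63,149)$ consistent. With the lower spin coefficients of \cite{MN1} held fixed, $\kappa^2=\frac78$ would make $c$ cancel in pure $N=4$ supergravity and not for $N\geqslant5$. A stronger principle is needed.

\vspace{0.2cm}
\noindent{\bf 4. A Weyl invariant extension.}
Let $\cD_Y$ be the self-adjoint Dirac operator twisted by $Y=S^{p,q}$. Its square is $-\nabla^2+R/4$ plus the Clifford contraction of the curvature of $Y$. This contraction is the mixed term $\cQ_{S\otimes Y}-R/8-\cQ_Y$ of the quadratic expression $\cQ$, so
\beq\label{Dirac}
\cD_Y^2=-\nabla^2+\cQ_{S\otimes Y}+\tfrac18R-\cQ_Y .
\eeq
Take $Y=S^{2h-1,0}$. Then $S_-\otimes Y=V_1$ and $S_+\otimes Y=V_0\oplus V_2$, where
\beq
V_0=S^{2h-2,0},\quad V_1=S^{2h-1,1},\quad V_2=S^{2h,0},
\eeq
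with $V_0=0$ for $h=\frac12$. On $V_1$ write $\cD_Y=D_0^*+D_1$. This defines
\beq\label{complex}
V_0\stackrel{D_0}{\longrightarrow}V_1\stackrel{D_1}{\longrightarrow}V_2 .
\eeq

Now let $W^+=0$. Then $\cQ_Y=\frac16(h^2-\frac14)R$, and (\ref{Dirac}) becomes $\cD_Y^2=\De^{(h)}$. This operator does not mix $V_0$ and $V_2$, so its off-diagonal block $D_1D_0$ vanishes. Thus (\ref{complex}) is an elliptic complex \cite{Hitchin}, and its Laplacians
\bea\label{Lap}
&&\De_0=D_0^*D_0,\qquad\De_2=D_1D_1^*,\nn\\
&&\De_1=D_1^*D_1+D_0D_0^*
\eea
are the operator (\ref{Dh}) on the three bundles.

The action for the helicities $\pm h$ is \cite{KST}
\beq\label{S}
(\Psi,D_1\phi)\propto\int\!\sqrt g\,\Psi^{A_1\dots A_{2h}}\nabla_{A_1}{}^{A'}\phi_{A_2\dots A_{2h}A'},
\eeq
with the gauge symmetry $\de\phi=D_0\xi$. For $h=\frac12$ it is the Weyl action, and for $h=1$ it has the Maxwell determinants. Since it is of first order, no curvature coupling can be added to it without a dimensionful constant. The freedom of Section 3 is therefore absent.

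Each $D_k$ is a constant multiple of the projection of $\nabla$ onto an irreducible bundle. By Fegan's theorem \cite{Fegan}, such a projection $D:V\to V'$ transforms under $\hat g=e^{2\si}g$, in orthonormal frames, as
\beq
\hat D=e^{(w-1)\si}De^{-w\si},\quad w=K(V')-K(V)-\tfrac32 .
\eeq
On $V_0,V_1,V_2$ we have $K=h^2-h,\ h^2+\frac12,\ h^2+h$. Hence
\beq\label{cov}
\hat D_k=e^{w_{k+1}\si}D_ke^{-w_k\si},\qquad w_k=h-1-k .
\eeq
The action (\ref{S}) and its gauge symmetry are thus Weyl invariant, with $\Psi$ of weight $-h-1$.

To quantize, impose $D_0^*\phi=0$ with a multiplier in $V_0$. The kinetic operator becomes $D_0^*+D_1$ and the ghost operator is $\De_0$. For integer $h$ the fields are real, and the partition function is $\det\De_0/(\det\De_1)^{1/2}$. For half-integer $h$ they are complex with the opposite statistics, and its modulus is the inverse of this ratio. We do not consider the phase.

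The non-zero spectrum of $\De_1$ is the union of those of $\De_0$ and $\De_2$. Including the measure for the zero modes, the effective action is therefore
\beq\label{Gamma}
\Ga_h=\frac{(-1)^{2h}}2\Big[\ln\frac{\det'\De_2}{\det'\De_0}+\sum_{k=0}^2(-1)^k\ln G_k\Big].
\eeq
Here $\det'$ is the $\zeta$-regularized product of non-zero eigenvalues. $G_k$ is the Gram determinant of the harmonic representatives of a fixed basis of the $k$-th cohomology of (\ref{complex}). The bases are carried along a conformal class by (\ref{cov}), and changing them adds only a constant to $\Ga_h$.

More general gauges and measures are obtained by taking adjoints and Gram determinants with respect to arbitrary smooth fibre metrics on the $V_k$. The covariant choices without a scale are constant multiples $q_k>0$ of the standard metrics. For $q_1=q_2=1$ one has $\De_1=D_1^*D_1+q_0^{-1}D_0D_0^*$ in terms of the standard adjoints, so $q_0$ is the familiar continuous gauge parameter. There is no other covariant linear gauge condition of first order, because $V_0$ occurs only once in $S^{1,1}\otimes V_1$.

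\vspace{0.2cm}
\noindent{\bf 5. The anomaly.}
The Weyl variation and the gauge dependence follow from the same calculation. Keep $D_0$ and $D_1$ fixed, and vary the $L^2$ products by $\de(u,v)_k=(u,X_kv)_k$, where $X_k$ is an endomorphism of $V_k$. Then $\de D_k^*=D_k^*X_{k+1}-X_kD_k^*$, whence
\bea
\de\De_0&=&D_0^*X_1D_0-X_0\De_0,\nn\\
\de\De_2&=&\De_2X_2-D_1X_1D_1^* .
\eea
Gauge invariance, $D_1D_0=0$, implies $D_k\De_k=\De_{k+1}D_k$. Under the trace, the two terms containing $X_1$ therefore combine into $X_1\De_1e^{-t\De_1}$, and
\beq
\de\big(\Tr e^{-t\De_2}-\Tr e^{-t\De_0}\big)=t\,\partial_t\sum_k(-1)^k\Tr X_ke^{-t\De_k}.
\eeq
The kernels of the $\De_k$ have constant dimension, being isomorphic to the cohomology. A Mellin transform gives
\beq
\de\big(\zeta_{\De_2}(s)-\zeta_{\De_0}(s)\big)=-s\sum_k(-1)^k\,{\rm Tr}'X_k\De_k^{-s}.
\eeq
At $s=0$ the trace on the right equals $\int\!\sqrt g\,\tr(X_k{\bf b}_k)-\Tr X_k\Pi_k$. Here $\Pi_k$ projects on the zero modes, and ${\bf b}_k$ is the $t^0$ term of the diagonal heat kernel of $\De_k$. This term is local also for non-minimal elliptic operators \cite{Gilkey}.

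A harmonic representative changes only by an exact term, which is orthogonal to all zero modes. Hence $\de\ln G_k=\Tr X_k\Pi_k$. Since $\ln\det'=-\zeta'(0)$, the projectors cancel in (\ref{Gamma}), leaving
\beq\label{var}
\de\Ga_h=\frac{(-1)^{2h}}2\sum_k(-1)^k\int\!\sqrt g\,\tr(X_k{\bf b}_k).
\eeq

Consider first a change of gauge. By (\ref{var}), any change of the fibre metrics alters $\Ga_h$ by a local functional. Constant factors $q_k$ only rescale the eigenvalues of $\De_0$ and $\De_2$, so they leave the integrated heat coefficients unchanged. Then (\ref{var}) integrates to
\beq\label{gauge}
\Ga_h(q)=\Ga_h(1)+\frac{(-1)^{2h}}2\sum_k(-1)^k\ln q_k\int\!\sqrt g\,b_k ,
\eeq
where $b_k$ is (\ref{b}) for $\De^{(h)}$ on $V_k$. The extra term is a combination of the integrals of $\GB$, $C^2$ and $R^2$. The first two are Weyl invariant, and the third varies into $\Box R$. So $a$, $c$ and $\beta_3$ are independent of the $q_k$, and we may set $q_k=1$.

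Next consider a Weyl transformation. By (\ref{cov}), multiplication by $e^{w_k\si}$ identifies the complex of $g$ with that of $\hat g$. It inserts $e^{(4+2w_k)\si}$ into the $L^2$ product on $V_k$. Thus $X_k=2(h+1-k)\si$, and (\ref{var}) becomes (\ref{main}) with
\beq\label{Ah}
\cA_h=(-1)^{2h}\big[-(h+1)\,b_0+h\,b_1-(h-1)\,b_2\big].
\eeq

It remains to evaluate this density, which we do for an arbitrary metric. The data needed in (\ref{b}) are
\beq
\begin{array}{c|cccc}
 &d&K_+&K_-&z\\ \hline
V_0&\;2h-1\;&\;h^2-h\;&0&\;-h\\
V_1&4h&h^2-\frac14&\frac34&\frac12\\
V_2&2h+1&h^2+h&0&h
\end{array}
\eeq
Let $\la f\ra$ be the sum of $d\cdot f$ over the three bundles, weighted as in the bracket of (\ref{Ah}). Then
\bea\label{mom}
&&\la1\ra=2,\qquad\la K_\pm\ra=3h^2,\qquad\la K_\pm^2\ra=\tfrac94h^2,\nn\\
&&\la K_+K_-\ra=3h^4-\tfrac34h^2,\nn\\
&&\la z\ra=4h^2,\qquad\la z^2\ra=3h^2-4h^4 .
\eea
Substituting in (\ref{b}) we obtain
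\bea\label{result}
(-1)^{2h}\omega\cA_h&=&(2-15h^2)\,C^2+(2-20h^2)\,\Box R\\
&&+\,(1-30h^2+60h^4)\big(8|\Phi|^2-\tfrac16R^2\big).\nn
\eea
By (\ref{inv}) the last bracket is $C^2-\GB$. Hence $\beta_3=0$ and (\ref{ac}) holds, which completes the proof.

The vanishing of $\beta_3$ is an independent check of (\ref{main}), since it was not used in deriving (\ref{result}). Note also that the sums (\ref{mom}) are symmetric in $K_+$ and $K_-$, although the bundles are not. On half-flat metrics $C^2$ cannot be distinguished from $-P$, but (\ref{result}) holds for all metrics and contains no parity odd term. For $h=\frac12$ and $h=1$ it reproduces the standard anomalies. Its value at $h=0$ is the anomaly of two conformally coupled real scalars, which we take as the $h=0$ theory.

The Weyl weights in (\ref{Ah}) are essential. The naive count of fields minus ghosts, $b_1-2b_0$, exceeds the bracket in (\ref{Ah}) by $(h-1)\cI_h$. Here $\cI_h=b_0-b_1+b_2$ is the index density, for which (\ref{b}) gives
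\beq\label{index}
\omega\cI_h=15h(4h^2-1)\,\GB+30h(2h^2-1)\,P .
\eeq
For $h=2$ and $W^+=0$ the naive count would give $c=363$. The link between anomaly and scale dependence is recovered when the measure is normalized according to the Weyl weights. This means $q_k=\mu^{2(h+1-k)}$, and (\ref{gauge}) then gives $\mu\,\partial_\mu\Ga_h=-\int\!\sqrt g\,\cA_h$.

\vspace{0.2cm}
\noindent{\bf 6. Back on shell.}
We now show that (\ref{S}) is an off-shell extension of the usual graviton and gravitino. Let $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with any $\Lambda$, and give the gravitino the mass term $m^2=-\Lambda/3$ required by gauge invariance. Up to finitely many modes, the standard one-loop actions \cite{CD,CDGR,T} are $\frac12(-1)^{2h}\ln\det\De^{(h)}$, evaluated on the formal sums
\bea\label{usual}
h=2:&&S^{2,2}+S^{0,0}-2S^{1,1},\nn\\
h=\tfrac32:&&\tfrac12\big(S^{2,1}+S^{1,2}\big)-S^{1,0}-S^{0,1}.\quad
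\eea

If also $W^+=0$, then $\cQ_Y$ is constant for every $Y=S^{p,q}$ with $q\leqslant1$, because $W^-_{ij}J_i^-J_j^-$ vanishes for $j_-\leqslant\frac12$. By (\ref{Dirac}), $\De^{(h)}$ then differs from $\cD_Y^2$ by a constant. Its spectra on $S_+\otimes Y$ and $S_-\otimes Y$ therefore agree, except for the multiplicity of one eigenvalue. Write $\simeq$ for equality of spectra up to finitely many modes. The choices $Y=S^{2,1},S^{1,0},S^{1,1},S^{0,0}$ give
\bea
S^{3,1}+S^{1,1}&\simeq&S^{2,2}+S^{2,0},\nn\\
S^{2,0}+S^{0,0}&\simeq&S^{1,1},\nn\\
S^{2,1}+S^{0,1}&\simeq&S^{1,2}+S^{1,0},\nn\\
S^{1,0}&\simeq&S^{0,1}.
\eea
The two lines of (\ref{usual}) thus become $S^{3,1}-2S^{2,0}$ and $S^{2,1}-2S^{1,0}$. In both cases this is $V_1-2V_0$, as claimed. For the graviton this agreement was found in \cite{GKS}.

We can also compare the local densities, on an arbitrary metric. Both lines of (\ref{usual}) have $\la1\ra=2$ and $\la K_\pm\ra=3h^2$. The pair $(\la K_\pm^2\ra,\la K_+K_-\ra)$ equals $(\frac{63}2,\frac{63}2)$ for $h=2$ and $(\frac{201}{16},9)$ for $h=\frac32$. These exceed (\ref{mom}) by $n\,(\frac{15}2,-\frac92)$, with $n=3$ and $n=1$ respectively, so $\la z^2\ra$ is larger by $6n$. By (\ref{b}) the excess in $\omega b$ is
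\beq
n\big(90\,C^2-720|\Phi|^2+15R^2\big)=90\,n\,\GB .
\eeq
After including the sign $(-1)^{2h}$, we recover the coefficients taken from \cite{T} in \cite{MN1,MN2}, as shown in Table~1.

\renewcommand{\arraystretch}{1.6}
\begin{center}
\begin{tabular}{|c||c|c||c|c|}
\hline
&\multicolumn{2}{c||}{Weyl anomaly (\ref{ac})}&\multicolumn{2}{c|}{divergence of (\ref{usual})}\\ \cline{2-5}
spin&$c$&$a$&$c$&$a$\\ \hline\hline
$0$&$\frac32$&$-\frac12$&$\frac32$&$-\frac12$\\ \hline
$\frac12$&$\frac92$&$-\frac{11}4$&$\frac92$&$-\frac{11}4$\\ \hline
$1$&$18$&$-31$&$18$&$-31$\\ \hline
$\frac32$&$-\frac{411}2$&$\frac{949}4$&$-\frac{411}2$&$\frac{589}4$\\ \hline
$2$&$783$&$-841$&$783$&$-571$\\ \hline
\end{tabular}

\vspace{2mm}
Table 1. Coefficients in the two descriptions. The first row refers to one real scalar.
\end{center}

The values of $c$ agree. The differences in the $\GB$ terms integrate to $3\chi$ and $-\chi$, where $\chi$ is the Euler number. Integer shifts of this kind are familiar when the same states are represented by different fields \cite{DvN}.

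The comparison also identifies what $\beta_3=0$ was missing. On half-flat Einstein spaces with {\em arbitrary} $\Lambda$, the densities $C^2$ and $\GB=C^2+\frac83\Lambda^2$ are independent. Any density (\ref{A}) with $\beta_3=0$ that reproduces the on-shell divergence there, up to a multiple of $\GB$, must therefore have the $c$ of Table~1. A generic point of the ellipsoid in Section 3 reproduces it only for $\Lambda=0$.

\vspace{0.2cm}
\noindent{\bf 7. Cancellations.}
A massless supermultiplet is a chain of $\binom Nk$ states of helicity $h_0-k/2$, with $k=0,\dots,N$, together with its CPT conjugate. Since (\ref{result}) is even in $h$, the anomaly of the multiplet is
\beq\label{sum}
\sum_{k=0}^N\binom Nk\cA_{h_0-k/2},
\eeq
or half of this if the chain is self-conjugate. As in the helicity sum rules of \cite{Curtright}, the sign $(-1)^{2h}$ makes (\ref{sum}) the $N$-th finite difference of a polynomial. The polynomial is quartic, so the whole density vanishes for $N\geqslant5$, including the $\Box R$ term in the gauge $q_k=1$.

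This contains the cancellation of $c$ found in \cite{MN1}. In addition, the Gauss-Bonnet coefficients for $N=5,6,8$ now add up to
\bea
-841+5\cdot\tfrac{949}4-10\cdot31-11\cdot\tfrac{11}4-\tfrac{10}2&=&0,\nn\\
-841+6\cdot\tfrac{949}4-16\cdot31-26\cdot\tfrac{11}4-\tfrac{30}2&=&0,\nn\\
-841+8\cdot\tfrac{949}4-28\cdot31-56\cdot\tfrac{11}4-\tfrac{70}2&=&0.\qquad
\eea
The last column of Table~1 leaves $90(3-N)$ instead, which in \cite{MN1} had to be removed by using antisymmetric tensor fields \cite{NT}. Combining (\ref{sum}) with (\ref{main}), we conclude that {\em for the spectra of $N=5,6,8$ supergravity the total one-loop effective action of the chiral extension depends only on the conformal class of the half-flat metric.} At one loop this gives a precise form to the hidden conformal structure conjectured in \cite{MN2}.

For the pure theories with $N=0,1,2,3,4$ one finds $c=783,\frac{1155}2,390,225,90$. Matter with $s\leqslant1$ only increases $c$, so no cancellation is possible there.

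The relation to composite anomalies \cite{Marcus}, suggested in \cite{MN1} and studied in \cite{Kallosh}, is also visible. Let $p_h=30(-1)^{2h}h(2h^2-1)$ be the Pontryagin coefficient of (\ref{index}), with the sign for statistics. Then $c_h-hp_h=(-1)^{2h}(3-15h^2)$. On any chain with $N\geqslant4$ it follows that $\sum c_h=\sum(h+{\rm const})\,p_h$. The right-hand side is the mixed gravitational anomaly of a $U(1)$ that rotates all supercharges equally, so the two anomalies vanish together.

We close with the scope of these results. They concern one loop and purely metric Euclidean backgrounds. The action (\ref{S}) continues the on-shell fluctuation problem, and we have not derived it as the second variation of a non-linear off-shell action. Finally, although (\ref{result}) holds for all metrics, we prove (\ref{main}) only for $W^+=0$, since for $h\geqslant\frac32$ the gauge invariance of (\ref{S}) is lost otherwise \cite{KST}.

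\begin{thebibliography}{99}
\bibitem{DDI} S. Deser, M.J. Duff and C.J. Isham, Nucl. Phys. B111 (1976) 45.
\bibitem{Duff} M.J. Duff, Nucl. Phys. B125 (1977) 334.
\bibitem{CD} S.M. Christensen and M.J. Duff, Nucl. Phys. B154 (1979) 301; Nucl. Phys. B170 (1980) 480.
\bibitem{FT} E.S. Fradkin and A.A. Tseytlin, Phys. Lett. B117 (1982) 303.
\bibitem{DS} S. Deser and A. Schwimmer, Phys. Lett. B309 (1993) 279.
\bibitem{T} A.A. Tseytlin, Nucl. Phys. B877 (2013) 598, arXiv:1309.0785.
\bibitem{MN2} K.A. Meissner and H. Nicolai, arXiv:1705.02685.
\bibitem{MN1} K.A. Meissner and H. Nicolai, arXiv:1607.07312.
\bibitem{Hitchin} N.J. Hitchin, Proc. Roy. Soc. Lond. A370 (1980) 173.
\bibitem{KST} K. Krasnov, E. Skvortsov and T. Tran, JHEP 08 (2021) 076, arXiv:2105.12782.
\bibitem{GKS} K. Groh, K. Krasnov and C.F. Steinwachs, arXiv:1304.6946.
\bibitem{LY} N.C. Leung and S. Yi, arXiv:dg-ga/9710022.
\bibitem{KW} K. K\"ohler and G. Weingart, arXiv:math/0105103.
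\bibitem{RS} D.B. Ray and I.M. Singer, Adv. Math. 7 (1971) 145; A.S. Schwarz, Commun. Math. Phys. 67 (1979) 1.
\bibitem{CDGR} S.M. Christensen, M.J. Duff, G.W. Gibbons and M. Ro\v cek, Phys. Rev. Lett. 45 (1980) 161.
\bibitem{doubleton} M. G\"unaydin, E. Skvortsov and T. Tran, arXiv:1608.07582; J.-B. Bae, E. Joung and S. Lal, arXiv:1611.00112.
\bibitem{BC} R. Bittleston and K. Costello, arXiv:2510.26764.
\bibitem{FV} E.S. Fradkin and G.A. Vilkovisky, Phys. Lett. B73 (1978) 209.
\bibitem{FFFL} R. Ferrero, S.A. Franchino-Vi\~nas, M.B. Fr\"ob and W.C.C. Lima, arXiv:2312.07666.
\bibitem{Vass} D.V. Vassilevich, Phys. Rept. 388 (2003) 279.
\bibitem{KTT} R.E. Kallosh, O.V. Tarasov and I.V. Tyutin, Nucl. Phys. B137 (1978) 145; N. Ohta, R. Percacci and A.D. Pereira, arXiv:1605.00454; J.D. Gon\c calves, T. de Paula Netto and I.L. Shapiro, arXiv:1712.03338.
\bibitem{Fegan} H.D. Fegan, Quart. J. Math. 27 (1976) 371.
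\bibitem{Gilkey} P.B. Gilkey, {\em Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed., CRC Press, 1995, Chapter 1.
\bibitem{DvN} M.J. Duff and P. van Nieuwenhuizen, Phys. Lett. B94 (1980) 179.
\bibitem{Curtright} T.L. Curtright, Phys. Lett. B102 (1981) 17.
\bibitem{NT} H. Nicolai and P.K. Townsend, Phys. Lett. B98 (1981) 257.
\bibitem{Marcus} N. Marcus, Phys. Lett. B157 (1985) 383.
\bibitem{Kallosh} R. Kallosh, arXiv:1612.08978.
\end{thebibliography}

\end{document}
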